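\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\se}{\subseteq}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[The Dixmier problem for locally compact groups]{The Dixmier problem for locally compact groups:\\ lamplighters, injectivity and Gelfand pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

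\begin{abstract}
Unitarisable discrete groups were recently shown to be amenable. We address the same question for locally compact groups. Such a group is amenable if and only if it is unitarisable and inner amenable, if and only if a lamplighter extension with two-state lamps is unitarisable. Moreover, a unitarisable group has an injective von Neumann algebra if it is exact, and is amenable if it admits a Gelfand pair. This settles the problem for Lie groups, linear groups, elementary groups and totally disconnected unimodular hyperbolic groups. The general case is left open.
\end{abstract}
\maketitle

\section{Introduction}

A locally compact group is called \emph{unitarisable} when each of its strongly continuous, uniformly bounded representations on a Hilbert space is similar to a unitary one. Amenable groups have this property by the averaging argument of Day and Dixmier~\cite{Day,Dixmier}, and the Dixmier problem asks for the converse. Its history is told in~\cite{Pisier,Pisier_survey}.

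Monod and Ozawa~\cite{MO} proved that a discrete group $G$ is amenable as soon as the wreath product $A\wr G$ is unitarisable for an infinite abelian group $A$. Alpeev then allowed finite lamps (see the account in~\cite{OAI}), and a recent preprint of OpenAI~\cite{OAI} removes the lamps altogether, solving the problem for discrete groups. Much less is known in general. Semisimple groups have supplied non-unitarisable representations since~\cite{EM,KS}, and Gheysens and Monod~\cite[Theorem~C]{GM} extended the theorem of~\cite{MO} to locally compact groups, still with infinite abelian lamps. The discrete solution does not transfer directly. Unitarisability is not known to pass to closed subgroups, and the proof in~\cite{OAI} counts dimensions in the fibre over a point of the group.

\medskip

Let $G$ be a locally compact group with identity component $G^0$. It is \emph{inner amenable} if $L^\infty(G)$ carries a conjugation-invariant mean. With this convention, that of~\cite{LP}, all discrete groups are inner amenable. Given an open subgroup $O$ and a discrete group $A$, we form the locally compact \emph{lamplighter group}
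\[
A\wr_{G/O} G\ =\ \big({\textstyle\bigoplus_{G/O}A}\big)\rtimes G .
\]

\begin{thm}\label{thm:main}
Let $G$ be a locally compact group and $O$ any open subgroup with $O/G^0$ compact. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $G$ is amenable.
\item[(ii)] $G$ is unitarisable and inner amenable.
\item[(iii)] $A\wr_{G/O}G$ is unitarisable for some non-trivial discrete group $A$.
\end{itemize}
\end{thm}

Condition~(ii) contains the characterisation of~\cite{OAI}, and condition~(iii) contains those of~\cite{MO} and~\cite{GM}.

We have two further obstructions to unitarisability, neither of which involves lamps or inner amenability. Call $G$ \emph{exact} if it has a topologically amenable action on a compact space; for second countable groups this agrees with exactness in the sense of Kirchberg and Wassermann~\cite{BCL}.

\begin{thm}\label{thm:inj}
If an exact locally compact group $G$ is unitarisable, then its von Neumann algebra $L(G)$ is injective.
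\end{thm}

Injectivity of $L(G)$ does not imply amenability, as $\mathrm{SL}_2(\RR)$ shows. The next result deals with the opposite extreme. We say that $G$ \emph{admits a Gelfand pair} if the compactly supported continuous bi-$K$-invariant functions commute under convolution for some compact subgroup $K$.

\begin{thm}\label{thm:gelfand}
A unitarisable locally compact group that admits a Gelfand pair is amenable.
\end{thm}

Together, these theorems solve the Dixmier problem for several large classes. The \emph{elementary} groups are those built from discrete and profinite groups by extensions and directed unions of open subgroups~\cite{Wesolek,CS}. A group is \emph{locally linear} if some open subgroup has a faithful continuous finite-dimensional representation over a local field.

\begin{thm}\label{thm:classes}
Let $G$ be a locally compact group such that $G/G^0$ is elementary, or locally linear, or unimodular and Gromov-hyperbolic. Then $G$ is unitarisable if and only if it is amenable.
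\end{thm}

This covers all real and $p$-adic Lie groups and all locally compact groups that are linear over a local field.

We do not settle the problem for all locally compact groups. By the results below, a counterexample could be chosen totally disconnected, compactly generated and unimodular. It would not be inner amenable, it would admit no Gelfand pair, and it would either be non-exact or have an injective von Neumann algebra.

\medskip

The use of row and column decompositions to produce derivations goes back to Bo\.zejko and Fendler~\cite{BF}. The idea of weighting a sparse decomposition by random rank-one projections is due to~\cite{OAI}, and Proposition~\ref{prop:sparse} adapts it. We replace the dimension count of~\cite{OAI} by Lemma~\ref{lem:transfer}, which needs no trace on the group side and accepts other matrix weights. Theorem~\ref{thm:gelfand} rests on a different mechanism, a commutator estimate at the edge of the spectrum of a random walk, in the spirit of the positive commutator method of scattering theory.

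\section{Proofs}

All representations are strongly continuous, and $\sL(\cH)$ denotes the bounded operators on $\cH$. Given a unitary representation $\pi$, we write $g\cdot a=\pi(g)a\pi(g)^*$. We start with two general consequences of unitarisability.

\begin{lem}\label{lem:perm}
Unitarisability passes to quotients, to open subgroups and to closed normal subgroups.
\end{lem}

\begin{proof}
The case of quotients is clear. Let $H<G$ be open, or closed and normal. In both cases $G/H$ has an invariant measure, and there is a net of $H$-invariant unit vectors $\varphi_j\in C_c(G/H)\se L^2(G/H)$ whose supports shrink to the base point.

Let $\sigma$ be a uniformly bounded representation of $H$ on $\cH$. Consider the continuous maps $f\colon G\to\cH$ with $f(gh)=\sigma(h)^{-1}f(g)$ and with compact support modulo $H$. Their values $f(e)$ are dense in $\cH$. Using a Bruhat function $b$, put
\[
\|f\|^2=\int_{G/H}\int_H b(gh)\|f(gh)\|^2\,dh\,d(gH).
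\]
This Hilbertian norm is equivalent to the $L^2$-norm of the continuous function $gH\mapsto\sup_h\|f(gh)\|$. Left translation is therefore a uniformly bounded representation of $G$ on the completion. If $G$ is unitarisable, it preserves an equivalent Hilbertian norm $\|\cdot\|'$. The limit of $\|\varphi_jf\|'$ along a cofinal ultrafilter is a Hilbertian seminorm equivalent to $\|f(e)\|$. It is $H$-invariant because each $\varphi_j$ is. As $(hf)(e)=\sigma(h)f(e)$, it defines an equivalent $\sigma$-invariant Hilbertian norm on $\cH$.
\end{proof}

\begin{lem}\label{lem:kappa}
If $G$ is unitarisable, there is a constant $\kappa$ such that for every unitary representation $(\pi,\cH)$ and every $a\in\sL(\cH)$, some $c\in\pi(G)'$ satisfies
\[
\|a-c\|\le\kappa\sup_{g\in G}\|g\cdot a-a\|.
\]
\end{lem}

\begin{proof}
This is the usual direct sum argument. If it fails, there are $\pi_j$ and $a_j$ with $\sup_g\|g\cdot a_j-a_j\|\le1$ and $\mathrm{dist}(a_j,\pi_j(G)')\ge j$. Put $\pi=\bigoplus\pi_j$ and $D(g)=\bigoplus[\pi_j(g),a_j]$. Then $\left(\begin{smallmatrix}\pi&D\\0&\pi\end{smallmatrix}\right)$ is a uniformly bounded representation. Since it is unitarisable, $D(g)=[\pi(g),b]$ for a bounded operator $b$, see~\cite[Lemma~4.5]{Pisier}. Compressing $b$ to the $j$th summand gives $j\le\|b\|$ for all $j$, which is absurd.
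\end{proof}

From now on $\kappa$ denotes this constant. For a tuple $x=(x_1,\dots,x_n)$ of operators, let
\[
\|x\|_\row=\Big\|\sum x_ix_i^*\Big\|^{1/2},\qquad \|x\|_\col=\Big\|\sum x_i^*x_i\Big\|^{1/2}.
\]
Recall that $\|\sum x_iy_i\|\le\|x\|_\row\|y\|_\col$. If the $x_i$ lie in a von Neumann algebra $M$, put
\[
[x]_M=\inf\big\{\max(\|y\|_\row,\|z\|_\col)\ :\ x=y+z,\ \ y,z\in M^n\big\}.
\]
The next lemma moves a decomposition from $\sL(\cH)$ into the commutant. We write $\tr$ for the normalised trace of a matrix.

\begin{lem}\label{lem:transfer}
Let $(\pi,\cH)$ be a unitary representation of a unitarisable group $G$ and let $M=\pi(G)'$. Let $x\in M^n$ and suppose that $x=y+z$ in $\sL(\cH)^n$ with $\|y\|_\row,\|z\|_\col\le R$. Suppose that matrices $m_i\in\Mat_k(\CC)$ with $\tr(m_i^*m_i)=1$ satisfy
\[
\Big\|\sum_i\varepsilon_i\,m_i\otimes(g\cdot y_i-y_i)\Big\|\le R'
\]
for all $g\in G$ and all signs $\varepsilon_i=\pm1$. Then $[x]_M\le R+\kappa R'$.
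\end{lem}

\begin{proof}
Replace $m_i$ by the direct sum of the $\varepsilon_im_i$ over all $2^n$ choices of signs, and change $k$ accordingly. The $m_i$ are now orthonormal for $\tr$, and we complete them to an orthonormal basis $(m_j)$ of $\Mat_k(\CC)$. Lemma~\ref{lem:kappa}, applied to $1\otimes\pi$ and $a=\sum_{i\le n}m_i\otimes y_i$, gives $c=\sum_jm_j\otimes c_j$ with $c_j\in M$ and $\|a-c\|\le\kappa R'$. Write $a-c=\sum_jm_j\otimes w_j$. The unital positive map $\tr\otimes\mathrm{id}$ sends $(a-c)(a-c)^*$ to $\sum w_jw_j^*$ and $(a-c)^*(a-c)$ to $\sum w_j^*w_j$. Hence $\|w\|_\row,\|w\|_\col\le\kappa R'$. For $i\le n$ we have $c_i=y_i-w_i$ and $x_i-c_i=z_i+w_i$, so $x_i=c_i+(x_i-c_i)$ is the required decomposition.
\end{proof}

Let $Z$ be a $\sigma$-finite measure space. A \emph{partial translation} is an operator on $L^2(Z)$ of the form $uf=1_D\cdot f\circ\theta$, where $\theta\colon D\to D'$ is a measure-preserving isomorphism between measurable subsets. For a tuple $u=(u_1,\dots,u_n)$, let $u^{(\ell)}$ be the tuple of the $n^\ell$ products $u_I=u_{i_1}\cdots u_{i_\ell}$.

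\begin{prop}\label{prop:sparse}
Let $\pi$ be a unitary representation of a unitarisable group $G$ on $L^2(Z)$ which normalises $L^\infty(Z)$. Let $u_1,\dots,u_n\in M=\pi(G)'$ be partial translations such that $T=\sum u_i$ is self-adjoint. Then
\[
\limsup_{\ell\to\infty}\ [u^{(\ell)}]_M^{2/\ell}\ \le\ \|T\|.
\]
\end{prop}

\begin{proof}
We may assume $T\ne0$, so that $\|T\|\ge1$. Fix $t>\|T\|$ and a strictly positive $h_0\in L^2(Z)$. The function $h=\sum_{j\ge0}t^{-j}T^jh_0$ is strictly positive and $Th\le th$. Put $r=t^\ell$ and $N=n^\ell$.

Each $u_I$ is a partial translation, given by some $\theta_I\colon D_I\to D_I'$. Let $p_I$ be the indicator function of $\{\zeta\in D_I: h(\theta_I\zeta)\ge h(\zeta)\}$, and put $y_I=p_Iu_I$ and $z_I=u_I-y_I$. Then $y_Iy_I^*=p_I$, and $z_I=u_Iq_I$, where $q_I=z_I^*z_I$ is the indicator function of $\{\zeta\in D'_I: h(\theta_I^{-1}\zeta)>h(\zeta)\}$. Thus $p_I\le (u_Ih)/h$ and $q_I\le(u_I^*h)/h$. Since $\sum u_I=\sum u_I^*=T^\ell$, we get
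\[
\sum_Ip_I\le r,\qquad\sum_Iq_I\le r.
\]
For $g\in G$, consider
\[
b_I=g\cdot y_I-y_I=(g\cdot p_I-p_I)u_I=u_I(q_I-g\cdot q_I).
\]
This is a partial isometry. Its final and initial projections $e_I,f_I$ lie in $L^\infty(Z)$ and satisfy $e_I\le p_I+g\cdot p_I$ and $f_I\le q_I+g\cdot q_I$. So at almost every point at most $2r$ of the $e_I$, and at most $2r$ of the $f_I$, are non-zero.

Let $k=\lceil2r\log(3N)\rceil$. As in~\cite{OAI}, there are unit vectors $v_I\in\RR^k$ whose rank-one projections $P_I$ satisfy
\begin{equation}\label{eq:frame}
\Big\|\sum_{I\in J}P_I\Big\|\le100\qquad\text{whenever }|J|\le2r.
\end{equation}
Indeed, give the $v_I$ independent random entries $\pm k^{-1/2}$ and let $m=\min(\lfloor2r\rfloor,N)$. For $|J|=m$ and unit vectors $\xi\in\RR^k$, $\eta\in\RR^J$, Hoeffding's inequality bounds the probability of $|\sum_{I\in J}\eta_I\langle v_I,\xi\rangle|>5$ by $2e^{-25k/2}$. Let $\xi,\eta$ range over $1/4$-nets of sizes at most $9^k$ and $9^m$. Since $2N^m9^{k+m}e^{-25k/2}\le2(81e)^ke^{-25k/2}<1$, some choice avoids all these events for all $J$. Each matrix $(v_I)_{I\in J}$ then has norm at most $10$, which gives~\eqref{eq:frame}.

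Writing $P_I\otimes b_I=(P_I\otimes e_I)(P_I\otimes b_I)$ and applying~\eqref{eq:frame} pointwise on $Z$, we find
\[
\Big\|\sum\varepsilon_IP_I\otimes b_I\Big\|\le\Big\|\sum P_I\otimes e_I\Big\|^{1/2}\Big\|\sum P_I\otimes f_I\Big\|^{1/2}\le100 .
\]
Lemma~\ref{lem:transfer} with $m_I=\sqrt k\,P_I$ yields $[u^{(\ell)}]_M\le\sqrt r+100\kappa\sqrt k=O(\sqrt{\ell t^\ell})$. Now let $t$ decrease to $\|T\|$.
\end{proof}

We shall use the following standard facts. A non-amenable locally compact group has a non-amenable compactly generated open subgroup. If the support of a symmetric probability density generates a non-amenable unimodular group, then convolution by it has norm less than $1$ on $L^2$ (Kesten's criterion, see~\cite{DG}). If $G$ is compactly generated and $O$ is compact open, then $G/O$ is the vertex set of a connected, locally finite, $G$-invariant graph, a \emph{Cayley--Abels graph}; we denote its base vertex by $o$. When $G$ is unimodular, every $G$-invariant function $m\ge0$ on pairs of vertices satisfies the mass transport identity $\sum_ym(o,y)=\sum_xm(x,o)$.

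\begin{proof}[Proof of Theorem~\ref{thm:main}]
An amenable group has a two-sided invariant mean, hence is inner amenable, and its lamplighter group with $A=\ZZ/2\ZZ$ is amenable. So (i) implies (ii) and (iii) by the theorem of Day and Dixmier.

\medskip
(ii)$\Rightarrow$(i). Equip $G$ with right Haar measure. Let $\lambda$ and $\rho$ be the unitary representations on $L^2(G)$ by left and right translations, let $\gamma(s)=\lambda(s)\rho(s)$, and let $M=\lambda(G)'$. Take a finite symmetric set $S\se G$. Proposition~\ref{prop:sparse} applies to $\pi=\lambda$ and $u=(\rho(s))_{s\in S}$. (Only the construction of $h$ used $\sigma$-finiteness. If $G$ is not $\sigma$-compact, construct $h$ separately on each left coset of a $\sigma$-compact open subgroup containing $S$.)

Let $s_I$ run over the $|S|^\ell$ products of $\ell$ elements of $S$. If $\rho(s_I)=y_I+z_I$ with $y_I,z_I\in M$, then
\[
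\Big(\sum_{s\in S}\gamma(s)\Big)^\ell=\sum_Iy_I\lambda(s_I)+\sum_I\lambda(s_I)z_I .
\]
The norm of this self-adjoint operator is therefore at most $2|S|^{\ell/2}[u^{(\ell)}]_M$. Letting $\ell\to\infty$, we obtain for every unitarisable $G$
\[
\Big\|\frac1{|S|}\sum_{s\in S}\gamma(s)\Big\|^2\le\Big\|\frac1{|S|}\sum_{s\in S}\rho(s)\Big\| .
\]
If $G$ is inner amenable, Day's convexity argument provides almost invariant vectors for $\gamma(S)$, and the left side equals $1$. Then $\rho(S)$ has almost invariant vectors for all finite symmetric $S\ni e$. A weak-$*$ limit of the associated states is a right invariant mean on $L^\infty(G)$.

\medskip
(iii)$\Rightarrow$(i). We first record that
\begin{equation}\label{eq:conn}
\text{if $G$ is unitarisable, then $G^0$ is amenable.}
\end{equation}
Indeed, $G^0$ is unitarisable by Lemma~\ref{lem:perm}. A non-amenable connected group has a non-compact centre-free semisimple Lie quotient, and such a quotient admits a Gelfand pair. So \eqref{eq:conn} follows from Theorem~\ref{thm:gelfand}, whose proof below uses only Lemmas~\ref{lem:perm} and~\ref{lem:kappa}.

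Suppose that $A\wr_{G/O}G$ is unitarisable but $G$ is not amenable. Passing to an open subgroup and then to a quotient, we may assume that $G$ is compactly generated and that $A$ is cyclic of prime order $p$. The amenable radical $R$ of $G$ contains $G^0$ by~\eqref{eq:conn}. Summing lamps over the fibres of $G/O\to G/OR$ maps our group onto $A\wr_{G/OR}(G/R)$. We may thus assume also that $R$ is trivial and $O$ is compact. Let $X=G/O$ be a Cayley--Abels graph, with balls $B(x,j)$, and give $\Omega=\widehat A^{\,X}$ its Haar probability measure.

\smallskip
We claim that almost every $\omega\in\Omega$ has trivial stabiliser in $G$. The argument is the sphere counting of~\cite{Lehner}. Write $x\sim y$ if $B(x,j)=B(y,j)$ for some $j$, and hence for all larger $j$. The set $\{g: go\sim o\}$ is the increasing union of the compact open stabilisers of the balls $B(o,j)$, so it is an amenable open subgroup. The intersection of its conjugates lies in $R$ and is trivial. Thus every $g\neq e$ has $gx\not\sim x$ for some $x$.

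Fix $x\not\sim y$ at distance $d$. Let $\mathcal E_j$ be the event that $\omega$ takes the trivial value equally often on $B(x,j)$ and on $B(y,j)$. Choose $v_j$ in the symmetric difference of these two balls; it lies outside $B(x,j-d)\cup B(y,j-d)$. Conditionally on all coordinates other than $v_j$, the event $\mathcal E_j$ has probability at most $1-1/p$, while the $\mathcal E_i$ with $i\le j-d$ are determined. Hence $\bigcap_j\mathcal E_j$ is null. It contains every $\omega$ fixed by some $g$ with $gx=y$. As there are only countably many pairs $(x,y)$, the claim follows.

The space of $G$-orbits in $\Omega\times X$ is the compact metrisable space $O\backslash\Omega$. So there is a $G$-invariant Borel map $\phi\colon\Omega\times X\to[0,1]$ separating the orbits. By the claim, $\phi(\omega,\cdot)$ is injective for almost every $\omega$.

\smallskip
The kernel of the modular function of $G$ is non-amenable and contains $O$. Choose in it a compactly generated non-amenable subgroup $G_1\supseteq O$. Then $G_1$ is unimodular. Let $Y=G_1/O\se X$ be a Cayley--Abels graph for $G_1$, of degree $d$. The open subgroup $W=(\bigoplus_XA)\rtimes G_1$ is unitarisable. It has a unitary representation $\pi$ on $L^2(\Omega\times Y)$, in which $G_1$ acts diagonally and the lamps multiply by characters of $\Omega$. Let $M=\pi(W)'$.

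Given $\omega$, number the neighbours of each vertex of $Y$ by increasing values of $\phi(\omega,\cdot)$. For $i,j\le d$, put $\theta_{ij}(\omega,x)=(\omega,y)$ whenever $y$ is the $i$th neighbour of $x$ and $x$ is the $j$th neighbour of $y$. The corresponding partial translations $u_{ij}$ lie in $M$ and satisfy $\sum u_{ij}u_{ij}^*=d$. Their sum $T$ is the adjacency operator of $Y$ tensored with the identity, so $\|T\|<d$ by Kesten's criterion.

Every $c\in M$ commutes with $L^\infty(\Omega)$, so it is a field of matrices $c_\omega(x,y)$. Define a state on $M$ by $\tau(c)=\int c_\omega(o,o)\,d\omega$. Mass transport for $m(x,y)=\int|c_\omega(x,y)|^2d\omega$ shows that $\tau(cc^*)=\tau(c^*c)$. If $u^{(\ell)}=y+z$ in $M$, the triangle inequality therefore gives
\[
d^{\ell/2}=\Big(\sum_I\tau(u_Iu_I^*)\Big)^{1/2}\le\|y\|_\row+\|z\|_\col .
\]
Proposition~\ref{prop:sparse} now yields $d\le\|T\|$, a contradiction.
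\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Keep the notation $\lambda,\rho$ on $\cH=L^2(G)$ and $M=\lambda(G)'=\rho(G)''\cong L(G)$. We use Pisier's criterion (\cite[Theorem~2.9]{PisierOH}, restated as Theorem~3 in~\cite{Pisier_nuclear}). It says that $M$ is injective provided there is a constant $C$ such that $[x]_M\le C$ whenever $n\geq1$, $x\in M^n$ and
\begin{equation}\label{eq:dec}
x=y+z\ \text{ in }\sL(\cH)^n,\qquad\|y\|_\row\le1,\quad\|z\|_\col\le1 .
\end{equation}

Let $\sC$ be the algebra of bounded functions on $G$ on which right translation is norm-continuous. Let $\sB\se\sL(\cH)$ be the closed span of the $f\rho(\psi)$ with $f\in\sC$ and $\psi\in C_c(G)$, and let $\sA\se\sB$ be the closure of $\rho(C_c(G))$. Likewise, let $\tilde\sC$ consist of the bounded families $(f_g)_{g\in G}$ in $\sC$ on which simultaneous right translation is norm-continuous, and let $\tilde\sB\se\prod_{g\in G}\sL(\cH)$ be the closed span of the $(f_g\rho(\psi))_g$. For $b\in\sB$, both $(b)_g$ and $(g\cdot b)_g$ belong to $\tilde\sB$.

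If $G$ acts amenably on a compact space $Y$, an orbit map gives unital equivariant morphisms $C(Y)\to\sC\to\tilde\sC$. So the actions on the spectra of $\sC$ and $\tilde\sC$ are amenable, and the two full crossed products are nuclear~\cite{AD}. Their quotients $\sB$ and $\tilde\sB$ are then nuclear as well.

By the theorem of Collins and Male~\cite{CM}, which builds on~\cite{HT}, there are unitaries $m_1^{(k)},\dots,m_n^{(k)}\in\Mat_k(\CC)$ such that sending the $i$th free generator $t_i$ to $(m_i^{(k)})_k$ embeds the reduced $C^*$-algebra of the free group into $\prod\Mat_k(\CC)/\bigoplus\Mat_k(\CC)$. Since $\tilde\sB$ is exact, every $b\in\tilde\sB^n$ satisfies
\begin{equation}\label{eq:strong}
\limsup_k\Big\|\sum m_i^{(k)}\otimes b_i\Big\|=\Big\|\sum t_i\otimes b_i\Big\|_{\min}\le2\max(\|b\|_\row,\|b\|_\col),
\end{equation}
where the inequality is Proposition~1.1 in~\cite{HP}.

\smallskip
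Suppose first that $x\in\sA^n$ satisfies~\eqref{eq:dec}. Nuclearity of $\sB$ and Arveson's extension theorem give a completely positive contraction $\Theta\colon\sL(\cH)\to\sB$ with $\sum\|\Theta(x_i)-x_i\|\le1$. Put $y_i'=\Theta(y_i)$ and $z_i'=x_i-y_i'$, so that $\|y'\|_\row\le1$ and $\|z'\|_\col\le2$. The elements
\[
b_i=(g\cdot y_i'-y_i')_g=(z_i'-g\cdot z_i')_g\ \in\ \tilde\sB
\]
have $\|b\|_\row\le2$ and $\|b\|_\col\le4$. Apply~\eqref{eq:strong} to each of the finitely many tuples $(\varepsilon_ib_i)$. For large $k$, the hypothesis of Lemma~\ref{lem:transfer} holds with $R=2$ and $R'=9$. Hence $[x]_M\le2+9\kappa$.

Now let $x\in M^n$ satisfy~\eqref{eq:dec}. As a subalgebra of a nuclear algebra, $\sA$ is locally reflexive~\cite[Chapter~9]{BO}, and $M$ is a direct summand of $\sA^{**}$. So there is a net of complete contractions $\Phi_j\colon\mathrm{span}(x_1,\dots,x_n)\to\sA$ with $\Phi_j(x_i)\to x_i$ weak-$*$ in $M$. By Wittstock's theorem they extend to complete contractions of $\sL(\cH)$. Thus each tuple $(\Phi_j(x_i))_i\in\sA^n$ again admits a decomposition~\eqref{eq:dec}, and the first case applies to it. The closed balls of $[\,\cdot\,]_M$ are weak-$*$ compact, so $[x]_M\le2+9\kappa$.
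\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gelfand}]
Let $(G,K)$ be a Gelfand pair with $G$ unitarisable and not amenable. Then $G$ is unimodular, and the commutant of $G$ on $L^2(X)$, where $X=G/K$, is abelian. Choose a symmetric bi-$K$-invariant probability density $\mu\in C_c(G)$ with $\mu(e)>0$ such that $U=\{\mu>0\}$ generates a non-amenable subgroup. By Lemma~\ref{lem:perm} we may assume that $U$ generates $G$. The invariant operator $T$ on $L^2(X)$ with kernel $T(xK,yK)=\mu(x^{-1}y)$ has norm $\varrho<1$.

Let $0<\eta<1-\varrho$ and put $E=\varrho+\eta-T$, a positive invertible operator. Viewing $\mu$ as an element of $L^2(X)$, put $h_0=E^{-1}\mu$ and $h=Th_0$. The function $h$ is continuous and bounded. The Neumann series shows that $h_0\ge0$ and that $h$ is strictly positive, and we have $Th\le(\varrho+\eta)h\le h$. Since $\mu^{*4}$ is positive on the compact set $\overline U^2\se U^4$, there is $L>0$, independent of $\eta$, with $\mu(s^{-1}\,\cdot\,)\le e^L\mu^{*4}$ for all $s\in U$. Hence $h(xsK)\le e^LT^3h(xK)\le e^Lh(xK)$ for $s\in U$. Setting
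\[
\beta=\log h,\qquad\delta(x,y)=\beta(y)-\beta(x),
\]
we see that $\beta$ is bounded above and that $|\delta|\le L$ wherever $T(x,y)>0$. Let $V$ be the bounded self-adjoint operator with kernel $iT\delta$. Formally $V=i[T,\beta]$, and
\[
\langle Vf,f\rangle=-\iint T\,\delta\,\im\big(f(y)\overline{f(x)}\big)\,dx\,dy .
\]

\smallskip
\emph{Step 1: $V$ is close to an invariant operator, relative to $E$.} For $f\in L^2(X)$, put $Q(x,y)=|e^{\delta/2}f(x)-e^{-\delta/2}f(y)|^2$. Expanding the square gives the ground state inequality
\begin{equation}\label{eq:ground}
\iint TQ=2\int\frac{Th}h|f|^2-2\langle Tf,f\rangle\le2\langle Ef,f\rangle .
\end{equation}
Where $f(x)f(y)\ne0$, write $f(y)/f(x)=e^{a+i\theta}$. Since $\cosh w-\cos\theta\ge(w^2+\sin^2\theta)/2\ge|w\sin\theta|$, we have
\[
Q=2|f(x)f(y)|\big(\cosh(a-\delta)-\cos\theta\big)\ge2|a-\delta|\,\big|\im\big(f(y)\overline{f(x)}\big)\big| .
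\]
The same estimates hold for the functions $\delta',Q'$ built from a translate of $h$, with the same $f$ and thus the same $a$. Therefore $|\delta-\delta'|\,|\im(f(y)\overline{f(x)})|\le(Q+Q')/2$ everywhere. Integrating, we get
\[
|\langle(g\cdot V-V)f,f\rangle|\le2\langle Ef,f\rangle\qquad(g\in G).
\]
Apply Lemma~\ref{lem:kappa} to $E^{-1/2}VE^{-1/2}$ and take real parts. We obtain a $G$-invariant self-adjoint operator $C$ with $\pm(V-C)\le2\kappa E$.

\smallskip
\emph{Step 2: $\pm V\le4\kappa E$.} Let $f\in L^2(X)$ have compact support and put $f_s=e^{-isT}f$. The commutant being abelian, $C$ and $E$ commute with $T$. So for all $s$
\[
\langle Vf_s,f_s\rangle\ge\langle(C-2\kappa E)f,f\rangle\ge\langle(V-4\kappa E)f,f\rangle .
\]
On the other hand, let $\beta_N=\max(\beta,-N)$ and $V_N=i[T,\beta_N]$. The kernels of the $V_N$ are dominated by $LT$, so $V_N\to V$ boundedly and weakly. For large $N$ and all $s_0>0$,
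\[
\int_0^{s_0}\langle V_Nf_s,f_s\rangle\,ds=\langle\beta_Nf_{s_0},f_{s_0}\rangle-\langle\beta_Nf,f\rangle\le\|f\|^2\sup\beta-\langle\beta f,f\rangle<\infty.
\]
Letting $N\to\infty$ and then $s_0\to\infty$ forces $\langle(V-4\kappa E)f,f\rangle\le0$. Replacing $f$ by $\bar f$ gives the inequality for $-V$.

\smallskip
\emph{Step 3: the contradiction.} As the kernel of $T$ is non-negative, there is a unit vector $f\ge0$ with $\langle Ef,f\rangle\le2\eta$. Consider
\[
F(s)=\langle Ee^{is\beta}f,e^{is\beta}f\rangle=\langle Ef,f\rangle+\iint T\,(1-\cos s\delta)f(x)f(y).
\]
By Step~2, $F'(s)=-\langle Ve^{is\beta}f,e^{is\beta}f\rangle\le4\kappa F(s)$. Hence $F(1/L)\le2\eta e^{4\kappa/L}$. Since $1-\cos w\ge w^2/3$ for $|w|\le1$, it follows that
\begin{equation}\label{eq:flat}
\iint T\,\delta^2f(x)f(y)\le6L^2e^{4\kappa/L}\eta .
\end{equation}
With $w=e^{\delta/2}f(x)-e^{-\delta/2}f(y)$, we have
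\[
f(x)-f(y)=e^{-\delta/2}w+(e^{-\delta}-1)f(y)=e^{\delta/2}w+(1-e^\delta)f(x).
\]
Using the expression that involves the smaller of $f(x)$ and $f(y)$, we find that $(f(x)-f(y))^2\le2e^{2L}\big(Q+\delta^2f(x)f(y)\big)$ wherever $T>0$. By~\eqref{eq:ground} and~\eqref{eq:flat},
\[
1-\varrho\le\langle(1-T)f,f\rangle=\frac12\iint T\,(f(x)-f(y))^2\le e^{2L}\big(4+6L^2e^{4\kappa/L}\big)\eta .
\]
This fails for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Let $\sD$ be the class of locally compact groups that are amenable or non-unitarisable. By Lemma~\ref{lem:perm}, it is closed under extensions and under directed unions of open subgroups. It contains the connected groups by~\eqref{eq:conn}, so we may assume that $G$ is totally disconnected. It contains the compact groups and, by Theorem~\ref{thm:main}, the discrete groups. Thus it contains all elementary groups.

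If $G$ is locally linear, Corollary~1.2 in~\cite{CS} provides a finite series of closed normal subgroups whose successive quotients are elementary or are finite products of groups $\mathbf H(k)/Z$. Here $\mathbf H$ is a simply connected, absolutely simple, isotropic group over a local field $k$, and $Z$ is the centre of $\mathbf H(k)$. A special maximal compact subgroup gives a Gelfand pair~\cite{Macdonald}, so these groups lie in $\sD$ by Theorem~\ref{thm:gelfand}. Hence $G\in\sD$.

\medskip
Finally, suppose that $G$ is unimodular, hyperbolic, unitarisable and non-amenable. Let $X=G/O$ be a Cayley--Abels graph. We write $|g|=d(o,go)$ and $(x|y)_v$ for the Gromov product; the constants $c_0,c_1,\dots$ depend only on the action on $X$. The action on $\partial X$ is topologically amenable~\cite{Kaimanovich}, so $L(G)$ is injective by Theorem~\ref{thm:inj}. We shall deduce that $G$ is transitive on $\partial X$; compare the study of type~I hyperbolic groups in~\cite{CKM}.

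Let $N(\ell)$ be the number of $O$-orbits on the sphere of radius $\ell$. We first show that $N$ grows at most polynomially. Let $F\ge0$ be an invariant kernel supported on pairs at distance $\ell$. We need the rapid decay inequality of Haagerup and Jolissaint~\cite{Jolissaint} in the form
\begin{equation}\label{eq:RD}
\|F\|\le c_1(\ell+1)\Big(\sum_yF(o,y)^2\Big)^{1/2}.
\end{equation}
To prove it, let $S_j(v)=\{x: d(x,v)=j,\ (o|x)_v\le c_0\}$. For suitable $c_0$, each pair at distance $\ell$ lies in $S_j(v)\times S_{\ell-j}(v)$ for some $0\le j\le\ell$ and some $v$, namely a projection of $o$ to a geodesic joining the pair. For given $j$, each $x$ lies in boundedly many $S_j(v)$. Likewise, a pair $(x,y)$ at distance $\ell$ has boundedly many $v$ with $d(x,v)=j$ and $d(v,y)=\ell-j$. By mass transport, the sum of $F^2$ over $S_j(v)\times S_{\ell-j}(v)$ is thus at most a constant times $\sum_yF(o,y)^2$. Estimate each of these blocks by its Hilbert--Schmidt norm, apply Cauchy--Schwarz in $v$, and sum over $j$. This gives~\eqref{eq:RD}.

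The commutant of $G$ on $\ell^2(X)$ is a corner of $\lambda(G)'\cong L(G)$, so it is injective. It has the tracial state $\tau(c)=c(o,o)$. Let $x_1,\dots,x_{N(\ell)}$ be the indicator kernels of the $G$-orbits of pairs at distance $\ell$, scaled so that $\tau(x_ix_i^*)=1$. Injectivity gives $N(\ell)\le\|\sum x_i\otimes\bar x_i\|_{\min}$ by~\cite{Connes}. View this operator as an operator-valued kernel on $X$. By~\eqref{eq:RD}, the norms of its entries are dominated by the kernel $c_1(\ell+1)\sum x_i$. A second application of~\eqref{eq:RD} gives $N(\ell)\le c_1^2(\ell+1)^2N(\ell)^{1/2}$, that is, $N(\ell)\le c_1^4(\ell+1)^4$.

\smallskip
Since $G$ is non-amenable, it contains three pairwise independent loxodromic elements. Let $\Sigma$ consist of a large power of each. For any $g,g'\in G$, the point $g^{-1}o$ can point towards at most one of the three attracting points, and $g'o$ towards at most one of the repelling points. Hence some $f\in\Sigma$ satisfies $\big||gfg'|-|g|-|g'|\big|\le c_2$.

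Let $a,b\in G$ with $|a|=|b|=\ell$ large. For words $\sigma$ in the letters $a,b$, define $w_\varnothing=e$ and $w_{\sigma t}=w_\sigma ft$, with $f\in\Sigma$ chosen as above for $(g,g')=(w_\sigma,t)$. The points $w_{\sigma_0}o$, for the prefixes $\sigma_0$ of $\sigma$, form a chain with long steps and bounded Gromov products. By the local-to-global principle, they lie within $c_3$ of any geodesic from $o$ to $w_\sigma o$.

Distinct words of length $m$ cannot all give distinct $O$-orbits when $m$ is large, since there are $2^m$ of them and $N$ grows polynomially. So $kw_\sigma o=w_{\sigma'}o$ for some $k\in O$ and some $\sigma\ne\sigma'$ of the same length. Let $p$ be the element attached to their longest common prefix, and let $pfa$ and $pf'b$ be the elements that follow it in $\sigma$ and $\sigma'$ respectively (exchanging the two words if necessary). The four points $kpo$, $po$, $kpfao$, $pf'bo$ lie within $c_3$ of one geodesic starting at $o$. The first two are at the same distance from $o$, and the distances of the last two from $o$ differ by at most $2c_2$. Therefore $g=f'^{-1}p^{-1}kpf$ satisfies
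\[
|g|\le c_4,\qquad d(gao,bo)\le c_4 .
\]
Now let $ao$ and $bo$ tend to infinity along two geodesic rays from $o$. The set $\{|g|\le c_4\}$ is compact, and a cluster point of the resulting elements $g$ maps the endpoint of the first ray to that of the second. Thus $G$ is transitive on $\partial X$.

The stabiliser of a boundary point is then amenable and cocompact. By~\cite[Theorem~D]{CCMT}, the quotient of the totally disconnected group $G$ by a compact normal subgroup acts properly on a locally finite tree, $2$-transitively on its ends. A vertex stabiliser is transitive on the spheres around that vertex, and so yields a Gelfand pair. This contradicts Theorem~\ref{thm:gelfand}.
\end{proof}

\end{document}
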